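\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{times,amsmath,amssymb,amsthm,enumitem,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{question}{Question}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}
\def\N{\mathbb N}\def\Z{\mathbb Z}\def\R{\mathbb R}\def\E{\mathbb E}\def\P{\mathbf P}
\def\S{\mathfrak S}\def\O{\mathcal O}\def\Os{\mathcal O_*}\def\one{\mathbf 1}
\def\cG{\mathcal G}\def\cL{\mathcal L}\def\cZ{\mathcal Z}\def\sfc{\mathsf c}\def\id{\mathrm{id}}
\DeclareMathOperator{\Occ}{Occ}\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\pat}{pat}\DeclareMathOperator{\dens}{dens}
\DeclareMathOperator{\diam}{diam}\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

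\title{Classical patterns in Mallows processes:\\ a functional central limit theorem across all regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the counts of classical patterns along a Mallows process of size $n$, whose time $t\in[0,1]$ is the Mallows parameter.
For every regular Mallows process, we show that the normalized counts stay within $n^{-c}$ of a Gaussian process, uniformly over the whole time interval.
For Corsini's birth process and for Dubach's process, we deduce convergence in the Skorohod space, after an explicit time change, to a continuous Gaussian process.
This limit describes jointly the regime of fixed $t$, the regime $t=1-\beta/n$, and the transition between them, which it reduces to a single point.
We also give a series for the first-order constants, and express those of size three through divisor sums.
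This answers three questions of Dubach.
\end{abstract}

\section{Background}

\subsection{Mallows permutations and Mallows processes}

For $q\in[0,1]$, the $\mathrm{Mallows}(n,q)$ distribution \cite{M57} gives each $\sigma\in\S_n$ a probability proportional to $q^{\inv(\sigma)}$, where $\inv$ counts inversions.
A Mallows process couples these distributions by treating the parameter as time.
All the processes of this paper come from one construction.

For $m\in\N^*\cup\{\infty\}$, let
\[
P_{m,t}(u):=\frac{1-t^u}{1-t^m},\qquad g_{m,t}(k):=P_{m,t}(k)-P_{m,t}(k-1),
\]
with $P_{m,1}(u)=u/m$ for finite $m$.
Fix $n\le N\le\infty$ and set $m_j:=N-j+1$.
Given $R_j\in[m_j]$ for $j\in[n]$, let $\Sigma(j)$ be the $R_j$-th smallest element of $[N]\setminus\{\Sigma(1),\dots,\Sigma(j-1)\}$.
Let $\tau_n\in\S_n$ record the relative order of $\Sigma(1),\dots,\Sigma(n)$.
If the $R_j$ are independent with laws $g_{m_j,q}$, then $\tau_n$ is $\mathrm{Mallows}(n,q)$, and its restriction to any interval of $\ell$ positions is $\mathrm{Mallows}(\ell,q)$ \cite{GO10,BP15}.

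We obtain a Mallows process $(\tau_{n,t})$ from independent processes $R_j(\cdot)$ such that $R_j(t)$ has law $g_{m_j,t}$.
We consider three cases.
\begin{description}
\item[(R)] $N=n$, and the $R_j(\cdot)$ are arbitrary nondecreasing c\`adl\`ag processes on $[0,1]$ with these marginals.
The reverse-complement symmetry exchanges left and right inversions. Up to this symmetry, (R) contains all the \emph{regular} Mallows processes of Corsini \cite{C22}.
\item[(B)] The special case of (R) where $R_j$ is Markov and jumps from $k$ to $k+1$ at rate
\begin{equation}\label{eq:rate}
-\frac{\partial_tP_{m,t}(k)}{g_{m,t}(k)}=\frac1{1-t}\Big(k-\frac{m\,t^{m-k}(1-t^k)}{1-t^m}\Big),\qquad m=m_j.
\end{equation}
This is the \emph{birth Mallows process}, the only regular one that is Markov \cite{C22,AK24}.
\item[(D)] $N=\infty$, and the rates are \eqref{eq:rate} with $m=\infty$, namely $k/(1-t)$. This is the process of Dubach \cite{D24}.
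The martingales $(1-t)R_j(t)$ have variance $t$ and converge to i.i.d.\ exponential variables $Y_j$.
Since $R_j\le\Sigma(j)<R_j+n$, the permutation $\tau_{n,t}$ eventually equals the relative order of $Y_1,\dots,Y_n$. We take this order as $\tau_{n,1}$.
\end{description}
Regular processes are also defined for $t>1$. The complement of $\tau_{n,1/t}$ is again of type (R), once made right-continuous, so our results apply to that half of the time axis too.

\subsection{Previous results on pattern counts}

Write $\pat(I,\tau)$ for the pattern induced by $\tau$ on a set $I$ of positions, and $\Occ(\pi,\tau)$ for the number of $I$ with $\pat(I,\tau)=\pi$.
Every $\pi\in\S_r$ is uniquely a direct sum $\pi_1\oplus\dots\oplus\pi_d$ of indecomposable permutations, its \emph{blocks}.

Pattern counts in uniform permutations are jointly asymptotically normal \cite{JNZ15}.
Dubach \cite{D24} extended this to $n^{3/2}(1-q)\to0$, and proved a joint central limit theorem for fixed $q$.
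In the \emph{transition regime}, where $q\to1$ and $n(1-q)\to\infty$, he found the order of the counts up to logarithmic factors.
His strongest statement about several values of the parameter is the following. We refer to the first arXiv version for numbering.

\begin{theorem}[{\cite[Theorem 2.7 and Proposition 2.8]{D24}}]\label{th:dubach}
In case (D), there are constants $e_{\pi,t}$ such that the finite-dimensional distributions of
\begin{equation}\label{eq:dubach}
t\in[0,1)\longmapsto\frac{\Occ(\pi,\tau_{n,t})-\binom nd e_{\pi,t}}{n^{d-1/2}}
\end{equation}
converge to those of a centered Gaussian process $X_{\pi,\cdot}$. This process has a version that is continuous on $(0,1)$.
\end{theorem}

He asked for a formula for $e_{\pi,t}$ (his Question~3), for an analogue of this theorem for regular processes (Question~4), and for convergence in the Skorohod space with a limit continuous at $0$ (Question~5).

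In the \emph{thermodynamic regime} $n(1-q)\to\beta<\infty$, Starr \cite{S09} found the permuton limit, and Bufetov and Chen \cite{BC24} proved a local central limit theorem for the height function.
Adamczak and Kotowski \cite{AK24} obtained a law of large numbers for the trajectories of the birth process in this window, and a local limit for $t<1$.
See \cite{BFW26} for a recent survey.

\section{Overview of our results}

\subsection{Notation}

We fix a finite set $\Pi$ of patterns, and write a generic one as $\pi=\pi_1\oplus\dots\oplus\pi_d\in\S_r$ with $r\ge2$. The letter $\rho$ denotes a block of size $k$.
For $n\ge3$, set
\[
b=b_n(t):=\frac1{1-t+t/n},\qquad \kappa_n(t):=t+\frac{t\,b_n(t)}n .
\]
The scale $b$ increases from $1$ to $n$, and is comparable to $\min(n,1/(1-t))$.
With $F^\circ:=F-\E F$, our object of study is $Z_n=(Z_n^\pi)_{\pi\in\Pi}$, where
\[
Z_n^\pi(t):=\frac{\Occ(\pi,\tau_{n,t})^\circ}{n^{d-1/2}\,b_n(t)^{r-d}},\qquad t\in[0,1].
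\]

Constants $c,C>0$ depend only on $\Pi$ and may change from line to line.
We write $F=\Os(x)$ when $\|F\|_p\le C_p\,x$ for every $p\ge4$.
Exponents in such bounds do not depend on $p$ unless we say so.
We assume throughout that $n$ is large.

\subsection{Gaussian approximation for all regular processes}

\begin{theorem}\label{th:strong}
There are $c,C>0$ with the following property.
For every $n$ and every process of type (R) or (D), an extension of the probability space carries a continuous centered Gaussian process $\cG_n$ such that
\[
\P\Big(\sup_{t\in[0,1]}|Z_n(t)-\cG_n(t)|>Cn^{-c}\Big)\le Cn^{-c}.
\]
The covariance functions of $Z_n$ and $\cG_n$ differ by at most $Cn^{-c}$.
\end{theorem}

This answers Question~4 of \cite{D24} for all regular processes, with no Markov assumption.
Convergence cannot hold in such generality, because the coupling may be changed with $n$.

\subsection{Process convergence across the three regimes}

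The map $\kappa_n$ is a homeomorphism from $[0,1]$ onto $[0,2]$.
As $n\to\infty$, it sends a fixed $t<1$ to $t$, the time $e^{-\beta/n}$ to $1+\frac1{1+\beta}$, and the whole transition regime to $1$.

\begin{theorem}\label{th:fclt}
In cases (B) and (D), we have the following convergence in distribution in the Skorohod space $D([0,2],\R^\Pi)$:
\[
Z_n\circ\kappa_n^{-1}\longrightarrow\cZ .
\]
The limit is a centered Gaussian process with H\"older-continuous paths on $[0,2]$ and covariance \eqref{eq:cov}.
Its law on $[0,1]$ is the same in both cases.
All joint moments of the finite-dimensional marginals converge.
Moreover $\Var\cZ^\pi(u)>0$ for $u\in(1,2]$, and also for $u\in(0,1]$ if $\pi\ne\id_r$.
\end{theorem}

The measures $\mu_\beta$ and the constants $\sfc_\pi>0$ below are defined in Section~\ref{sec:kernels}.

\begin{corollary}\label{cor:regimes}
The following holds in cases (B) and (D), jointly in $\pi\in\Pi$.
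\begin{enumerate}[label=(\roman*)]
\item The process \eqref{eq:dubach} converges in $D([0,1))$ to $X_{\pi,t}=(1-t)^{d-r}\cZ^\pi(t)$, which is continuous on $[0,1)$.
\item If $q_n\le q_n'$ both lie in the transition regime, then $Z_n(q_n)\to\cZ(1)$ in distribution, and
\[
\sup_{q_n\le t\le q_n'}|Z_n(t)-Z_n(q_n)|\longrightarrow0\ \text{ in probability},\qquad
\E\Occ(\pi,\tau_{n,q_n})\sim\frac{\sfc_\pi}{d!}\frac{n^d}{(1-q_n)^{r-d}}.
\]
\item As processes in $\beta\in[0,\infty)$, for the topology of locally uniform convergence,
\[
\frac{\Occ(\pi,\tau_{n,e^{-\beta/n}})-\binom nr\dens(\pi,\mu_\beta)}{n^{r-1/2}}\longrightarrow(1+\beta)^{d-r}\,\cZ^\pi\Big(1+\frac1{1+\beta}\Big).
\]
\end{enumerate}
\end{corollary}

Item (i) answers Question~5 of \cite{D24}.
Items (ii) and (iii) are process versions of the limit theorems asked for in its Questions~2 and~1.
By (ii), the normalized fluctuations are frozen throughout the transition regime, although their scale changes by unbounded factors.

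\begin{remark}
The finer fluctuations of increasing subsequences follow from the identity
\[
\frac{\Occ(\id_r,\tau_{n,t})^\circ}{n^{r-3/2}\,b}=-\sum_{\pi\in\S_r\setminus\{\id_r\}}(b/n)^{r-1-d(\pi)}Z_n^\pi(t),
\]
since $b_n(\kappa_n^{-1}(u))/n\to\max(u-1,0)$ uniformly.
\end{remark}

\begin{remark}
Question~4 of \cite{D24} also asks whether (D) is regular. It is not, because its number of inversions can decrease.
Indeed, with positive probability the first two jumps are one of $R_{n-1}$ and then one of $R_n$. The second jump brings $\tau_{n,t}$ back to the identity.
\end{remark}

The proofs compare $Z_n(t)$ with sums of nearly independent terms.
When $b\ll n$, Section~\ref{sec:reduction} reduces $\pi$ to its blocks, in the spirit of the $U$-statistic approximation of \cite{D24,J18} but without regeneration.
When $b$ is large, Sections~\ref{sec:thermo} and~\ref{sec:transition} give an explicit linear approximation in the quantiles of the $R_j$. Its error is $b^{-c}$, with no loss in $n$, and this is what gives tightness across the transition regime.
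In cases (B) and (D) these quantiles freeze as $t\to1$; in the thermodynamic window, this is the fluid limit of \cite{AK24}.

\subsection{Explicit constants}

We have $e_{\pi,q}=\prod_ae_{\pi_a,q}$ and $e_{1,q}=1$, so it suffices to treat blocks of size at least $2$. Write $[m]!:=\prod_{i\le m}\frac{1-q^i}{1-q}$.

\begin{proposition}\label{prop:constants}
Let $\rho\in\S_k$ be a block with $k\ge2$, and let $q\in(0,1)$. Then
\[
e_{\rho,q}=\sum_{M}q^{\iota(M)}\,\frac{\prod_i[M_{i\cdot}]!\,\prod_j[M_{\cdot j}]!}{[k+|M|]!\,\prod_{i,j}[M_{ij}]!}.
\]
The sum runs over nonnegative integer matrices $(M_{ij})_{1\le i<k,\ 0\le j\le k}$, with row sums $M_{i\cdot}$, column sums $M_{\cdot j}$ and total $|M|$, and
\[
\iota(M):=\inv(\rho)+\sum_{i<i',\,j>j'}M_{ij}M_{i'j'}+\sum_{i,j}M_{ij}\big(\#\{a\le i:\rho(a)>j\}+\#\{a>i:\rho(a)\le j\}\big).
\]
As $q\to1$, we have $(1-q)^{k-1}e_{\rho,q}\to\sfc_\rho$. For patterns of size three,
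\[
e_{231,q}=e_{312,q}=\sum_{u\ge1}\frac{u\,q^{2u}}{1-q^u},\qquad e_{321,q}=\frac{q^2}{(1-q)^2}-e_{231,q}.
\]
In particular $\sfc_{231}=\zeta(2)-1$ and $\sfc_{321}=2-\zeta(2)$.
\end{proposition}

Thus $e_{231,q}=q^2+q^3+3q^4+q^5+6q^6+\cdots$ generates the sums of proper divisors.
It is not proportional to $q^2/(1-q)^2$, as the simulations in \cite{D24} had suggested.

\subsection{Open questions}

\begin{question}
What is the best exponent $c$ in Theorem~\ref{th:strong}? Ours is small, and we have not tried to optimize it.
\end{question}

\begin{question}
Is $e_{\pi,q}$ always a combination of $q$-analogues of multiple zeta values, with coefficients rational in $q$?
\end{question}

\section{Preliminary results on inversion counts}

We use two standard consequences of the inequalities of Burkholder \cite{B73}, valid for $p\ge2$.
Let $F$ be a function of independent coordinates, and let $\Delta_jF$ be its change when the $j$-th coordinate is resampled. Then
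\begin{equation}\label{eq:ES}
\|F^\circ\|_p\le C_p\Big(\sum_j\|\Delta_jF\|_p^2\Big)^{1/2}.
\end{equation}
For martingale differences $\xi_j$, we have Rosenthal's inequality
\begin{equation}\label{eq:ros}
\Big\|\max_i\Big|\sum_{j\le i}\xi_j\Big|\Big\|_p\le C_p\Big\|\Big(\sum_j\E[\xi_j^2\mid\mathcal F_{j-1}]\Big)^{1/2}\Big\|_p+C_p\Big(\sum_j\|\xi_j\|_p^p\Big)^{1/p}.
\end{equation}
A variable $R$ with law $g_{m,t}$ has variance $\frac t{(1-t)^2}-\frac{m^2t^m}{(1-t^m)^2}$, and $\frac d{dt}\E R=\Var(R)/t$.
By monotonicity, it follows in all our cases that
\begin{equation}\label{eq:move}
\P\big(R_j(s)\ne R_j(t)\big)\le C\min\big(m_j,(1-t)^{-1}\big)^2(t-s),\qquad s\le t.
\end{equation}

The \emph{length} of a pair $i<j$ is $j-i$. Write $\chi_{\rho}(I)=\chi_{\rho,t}(I)$ for the indicator of $\pat(I,\tau_{n,t})=\rho$.

\begin{lemma}\label{lem:local}
\begin{enumerate}[label=(\alph*)]
\item The indicator that $i<j$ is an inversion depends only on $R_i,\dots,R_j$, and is monotone in each of them.
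\item Suppose that only $R_j$ is modified. Every pair $i<i'$ whose order is reversed satisfies $i\le j\le i'$, and an interval $J$ contains at most $2|J|$ such pairs.
\item A pair of length $\ell$ is an inversion with probability at most $4t^{\ell/2}\le Ce^{-c\ell/b}$.
For a block $\rho$, we have $\E\chi_\rho(I)\le Ct^{c\diam I}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $T_j(u):=u-\one_{R_j\le u}$. If $u$ unused values lie below some level before step $j$, then $\Sigma(j)$ lies below this level exactly when $R_j\le u$, and $T_j(u)$ such values remain. So $i<j$ is an inversion if and only if
\[
R_j\le T_{j-1}\circ\dots\circ T_{i+1}(R_i-1).
\]
Since $T_j(u)$ is nondecreasing in both $u$ and $R_j$, this gives (a) and the first claim of (b).

Fix $i<j$. After step $j$, the two trajectories started from $R_i-1$ differ by at most one.
Suppose they equal $u$ and $u+1$ before step $i'$. They give different answers for the pair $(i,i')$ only if $R_{i'}=u+1$, and in that case they merge. Otherwise they still differ by one.
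So $i$ is reversed with at most one $i'>j$. Adding the pairs that contain $j$ proves (b).

For (c), we use the bound $\P(|\tau_{n,t}(i)-i|\ge\ell)\le2t^\ell$ of \cite[Theorem~1.1]{BP15}.
An inversion of length $\ell$ displaces one of its two points by at least $\ell/2$, and $1-t\ge1/b-1/n$.
Finally, the inversion graph of a block is connected. An occurrence $I$ therefore contains an inversion of length at least $\diam I/k$.
\end{proof}

By (b), if the weights $w(I)$ vanish when $\diam I>D$, then for $k\ge2$
\begin{equation}\label{eq:diff}
\Big|\Delta_j\sum_Iw(I)\chi_\rho(I)\Big|\le CD^{k-1}\max_{I\subset[j-D,j+D]}|w(I)|.
\end{equation}
For $t<1$, define
\begin{equation}\label{eq:e}
e_{\rho,t}:=\sum_{I\subset\N^*,\ \min I=1}\E\chi_{\rho,t}(I)\le C(1-t)^{1-k},\qquad e_{\pi,t}:=\prod_ae_{\pi_a,t},
\end{equation}
where each term is computed in any Mallows permutation of size at least $\max I$.
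Proposition~\ref{prop:red}(a) will show that these are the constants of Theorem~\ref{th:dubach}.

\begin{lemma}\label{lem:sums}
Let $s\le t$ with $b=b_n(t)\le n/2$. Let $|w|\le1$ be supported by the subsets of an interval of length $L$. Then for $p\ge4$ and $D\ge0$,
\begin{gather*}
\Big\|\sum_{\diam I\ge D}w(I)\chi_{\rho,t}(I)^\circ\Big\|_p\le C_p\sqrt L\,b^Ce^{-cD/(pb)},\\
\sum_Iw(I)\big(\chi_{\rho,t}(I)-\chi_{\rho,s}(I)\big)^\circ=\Os\Big(b^C\big(\sqrt n\,(t-s)^{1/4}+n^{1/4}\big)\Big).
\end{gather*}
Also $|e_{\rho,t}-e_{\rho,s}|\le Cb^C(t-s)^{1/2}$.
\end{lemma}

\begin{proof}
Here $1-t\ge1/(2b)$. Let $\zeta_{i,\ell}$ collect the terms with $\min I=i$ and $\diam I=\ell\ge1$.
For $i$ in a fixed class modulo $\ell+1$, these variables are independent by Lemma~\ref{lem:local}(a). So \eqref{eq:ros} gives
\[
\Big\|\sum_i\zeta_{i,\ell}\Big\|_p\le C_p\,\ell\Big(\sqrt L\max_i\|\zeta_{i,\ell}\|_2+L^{1/4}\max_i\|\zeta_{i,\ell}\|_p\Big).
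\]
Lemma~\ref{lem:local}(c) gives $\|\zeta_{i,\ell}\|_p\le C\ell^ke^{-c\ell/(pb)}$.
Taking a geometric mean of that lemma and \eqref{eq:move}, we also get
\[
\P\big(\chi_{\rho,t}(I)\ne\chi_{\rho,s}(I)\big)\le Ce^{-c\ell/b}\big(\ell b^2(t-s)\big)^{1/2}.
\]
Summing over $\ell$ proves the three bounds.
\end{proof}

\section{Before the thermodynamic regime: reduction to blocks}\label{sec:reduction}

For $a\in[d]$ and $x\in[0,1]$, set
\[
B_a(x):=\frac{x^{a-1}(1-x)^{d-a}}{(a-1)!\,(d-a)!},\qquad w_{a,t}(x):=B_a(x)\prod_{a'\ne a}e_{\pi_{a'},t},
\]
and define
\[
\widetilde Z_n^\pi(t):=\frac1{\sqrt n\,b^{r-d}}\sum_{a=1}^d\sum_{I\subset[n]}w_{a,t}\Big(\frac{\min I}n\Big)\chi_{\pi_a,t}(I)^\circ .
\]

\begin{proposition}\label{prop:red}
Suppose that $D:=b\log^2n\le n/2$.
\begin{enumerate}[label=(\alph*)]
\item For $\ell\le n$, we have $\E\Occ(\pi,\tau_{\ell,t})=\frac{\ell^d}{d!}e_{\pi,t}+\O(n^{d-1}D^{r-d+1})$. If $d=1$, the error is $\O(b^r)$.
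\item $Z_n^\pi(t)-\widetilde Z_n^\pi(t)=\Os\big((D/n)^{1/2}\log^{2r}n\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:local}(c), the probability that some inversion is longer than $D$ is smaller than any power of $n$. All our variables are polynomially bounded, so we may discard this event, also for resampled permutations.
Every block of an occurrence then has diameter at most $rD$.

(a) Let $O^*:=\sum_{I_1<\dots<I_d}\prod_a\chi_{\pi_a}(I_a)$, where $I<I'$ means $\max I<\min I'$.
A nonzero term fails to be an occurrence of $\pi$ only if two of the $I_a$ are within distance $D$.
So $O^*-\Occ(\pi,\tau_\ell)=\O(n^{d-1}D^{r-d+1})$, and this difference vanishes if $d=1$.

The factors in each term of $O^*$ are independent.
Hence $\E O^*$ is obtained from the expansion of $\binom\ell de_{\pi,t}$ by deleting the terms where some $I_a$ reaches $\min I_{a+1}$, or $I_d$ exceeds $\ell$.
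These terms add up to $\O(n^{d-1}b^{r-d+1})$, since $\sum_{\min I=1}\diam I\cdot\E\chi_\rho(I)\le Cb^k$.

(b) Resample $R_j$. By Lemma~\ref{lem:local}(b), there are $\O(D)$ reversed pairs, all inside $[j-D,j+D]$.
Only occurrences that contain such a pair contribute to $\Delta_j\Occ(\pi)$.
A given pair lies in $\O(n^{d-1}D^{r-d-1})$ occurrences within one block, and in $\O(n^{d-2}D^{r-d})$ across two blocks. Thus
\begin{equation}\label{eq:onestep}
|\Delta_j\Occ(\pi)|\le Cn^{d-1}D^{r-d}.
\end{equation}
By \eqref{eq:ES}, the count of $\pi$ in any interval has fluctuations $\Os(n^{d-1/2}D^{r-d})$. The same holds for every subpattern, with its own $r$ and $d$.

Let $J:=[j-2rD,j+2rD]$. At most $Cn^{d-2}D^{r-d+1}$ contributing occurrences have two blocks that meet $J$.
Each of the others consists, for some $a$, of three parts:
\begin{itemize}
\item an occurrence of $\pi_a$ that contains a reversed pair;
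\item an occurrence of $\pi_1\oplus\dots\oplus\pi_{a-1}$ to the left of $J$;
\item an occurrence of $\pi_{a+1}\oplus\dots\oplus\pi_d$ to the right of $J$.
\end{itemize}
Conversely, any three such parts form an occurrence of $\pi$, as they are more than $D$ apart.
The numbers $O_a^-$ and $O_a^+$ of choices for the last two parts do not depend on $R_j$. So
\[
\Delta_j\Occ(\pi)=\sum_aO_a^-O_a^+\,\Delta_j\Occ(\pi_a)+\O(n^{d-2}D^{r-d+1}).
\]
By (a) and the fluctuation bound,
\[
O_a^-O_a^+=n^{d-1}w_{a,t}(j/n)+\Os\big(n^{d-1}D^{r-d+1-|\pi_a|}(D/n)^{1/2}\big).
\]
Moreover, $\Delta_j\Occ(\pi_a)$ involves $\O(D^{|\pi_a|-1})$ sets $I$. For each of them, $B_a(\min I/n)=B_a(j/n)+\O(D/n)$.
Altogether $\Delta_j(Z_n^\pi-\widetilde Z_n^\pi)=\Os\big(n^{-1/2}(D/b)^{r-d}(D/n)^{1/2}\big)$, and we conclude with \eqref{eq:ES}.
\end{proof}

\section{The thermodynamic regime: linearization}\label{sec:thermo}

\subsection{The kernels}\label{sec:kernels}

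Let $S(z):=1/(1+e^{-z})$ and $f:=S'$ be the logistic distribution function and density. Note that $|f'|\le f\le S$.
The logistic law also appears in the Mallows product measure; see \cite{BB24}.
For $\beta\ge0$, let
\[
\mu_\beta(dx,dy):=f(y-\beta x)\,dx\,dy\qquad\text{on }[0,1]\times\R,
\]
and let $\dens(\pi,\mu_\beta)$ be the probability that $r$ independent $\mu_\beta$-points form $\pi$.
By Proposition~\ref{prop:window} below, these are the pattern densities of Starr's permuton.

Let $(r-1)!\,\Phi_\beta(x,y)$ be the probability that $(x,y)$ and $r-1$ independent $\mu_\beta$-points form $\pi$.
Given $h\in[1,\infty]$, define for $x\in[0,1)$
\begin{align*}
W(x,y)&:=\int_x^hf(y-\beta x')\,dx',\\
G_\beta(x,y)&:=\partial_y\Phi_\beta(x,y)-\frac1{W(x,y)}\int_x^1f(y-\beta x')\,\partial_y\Phi_\beta(x',y)\,dx',\\
\psi_\beta(x,\lambda)&:=\int_\R G_\beta(x,y)\big(S(y-\beta x)-\one_{\beta x+\lambda\le y}\big)\,dy,
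\qquad\Psi_\beta=\Psi_\beta^\pi:=(1+\beta)^{r-d}\psi_\beta .
\end{align*}
If $\beta=0$ and $h=\infty$, the second term of $G_\beta$ is zero.
Thus $\psi_\beta(x,\cdot)$ is the primitive of $\lambda\mapsto G_\beta(x,\beta x+\lambda)$ with mean zero under $f$.

We need the analogous objects on the whole line.
Give $\R^2$ the measure $f(y-x)\,dx\,dy$. For a block $\rho$, let $(k-1)!\,\phi_\rho(z)$ be the measure of the $(k-1)$-tuples of points that form $\rho$ together with $(0,z)$. Set
\[
\sfc_\rho:=\frac1k\int f\phi_\rho,\qquad G_\rho(z):=\phi_\rho'(z)-\frac1{S(z)}\int_{-\infty}^zf\phi_\rho',\qquad
\psi_\rho(\lambda):=\int G_\rho(z)\big(S(z)-\one_{\lambda\le z}\big)dz .
\]
For $k=1$, this means $\sfc_\rho=1$ and $\psi_\rho=0$. Finally, let
\[
\sfc_\pi:=\prod_a\sfc_{\pi_a},\qquad\bar w_a(x):=B_a(x)\prod_{a'\ne a}\sfc_{\pi_{a'}},\qquad
\Psi_\infty(x,\lambda):=\sum_a\bar w_a(x)\psi_{\pi_a}(\lambda).
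\]
For example $G_{21}=S$ and $\psi_{21}(\lambda)=\log(1+e^\lambda)-1$. Write $\langle\lambda\rangle:=1+|\lambda|$.

\begin{lemma}\label{lem:kernel}
The functions $G_\beta$ and $\Psi_\beta$ are continuous, and the following holds uniformly in $h$.
\begin{enumerate}[label=(\alph*)]
\item $|\Psi_\beta|+|\partial_\lambda\Psi_\beta|\le C\langle\lambda\rangle^C$ for $\beta\in[0,\infty]$.
\item $|\Psi_\beta-\Psi_\infty|\le C\langle\lambda\rangle^C/(1+\beta x(1-x))$.
\item $|\partial_\beta\Psi_\beta|\le C(1+\beta)^r$ if $h\in\{1,\infty\}$.
\item $\beta^{r-d}\dens(\pi,\mu_\beta)/r!=\sfc_\pi/d!+\O(1/\beta)$ for $\beta\ge1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider $(x',y)$, a point at position $x$ just above height $y$, and $r-2$ independent $\mu_\beta$-points. Let $(r-2)!\,\Theta(x,x',y)$ be the probability that they form $\pi$.
When a point is raised, the pattern changes only as it passes another point. Hence
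\begin{equation}\label{eq:dPhi}
\partial_y\Phi_\beta(x,y)=\int_0^1f(y-\beta x')\big(\Theta(x,x',y)-\Theta(x',x,y)\big)dx'.
\end{equation}
This function is continuous, and bounded by the probability density $\bar f(y):=\int_0^1f(y-\beta x')dx'$.
The second term of $G_\beta$ integrates it against the sub-probability density $\omega(x'):=f(y-\beta x')/W(x,y)$ on $[x,1]$.
So $|G_\beta|\le2\bar f$, which gives the continuity, and (a) for $\beta\le1$.

From $|f'|\le f$ we get $|\partial_\beta\Theta|\le C$ and $|\partial_\beta\partial_y\Phi_\beta|\le C\bar f$.
We also get $\int|\partial_\beta\omega|\le3$, both for $h=1$ and for $h=\infty$, where $W=S(y-\beta x)/\beta$.
Thus $|\partial_\beta G_\beta|\le C\bar f$, and (c) follows.

Now let $\beta\ge1$. Call $y-\beta x$ the \emph{displacement} of $(x,y)$.
Fix a point $(x,y)$ with displacement $z$, and put $A:=1+\beta\min(x,1-x)$ and $\Gamma(x,z):=\sum_a\bar w_a(x)\phi_{\pi_a}'(z)$. We claim that
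\begin{equation}\label{eq:claim}
|\Gamma(x,z)|\le C\langle z\rangle^C,\qquad\big|\beta^{r-d}\partial_y\Phi_\beta(x,y)-\Gamma(x,z)\big|\le C\langle z\rangle^C/A .
\end{equation}
Multiply all positions by $\beta$. By \eqref{eq:dPhi}, we obtain $\beta^{r-1}\partial_y\Phi_\beta$ as follows.
Draw i.i.d.\ logistic displacements for the $r-1$ other points, and place the first of them at height $y$. Then take a difference of two volumes of positions for the remaining ones, all positions being confined to $[0,\beta]$.
The same recipe with positions in $\R$ gives $\phi_\rho'$.

Condition on the displacements, and let $X-1$ be the largest of their $r$ absolute values.
Points more than $2X$ apart horizontally are not inverted. So blocks have width at most $2rX$, and the two points at height $y$ are within $2X$ of each other.
All volumes are then at most $C\beta^{d-1}X^r$. If $A\le10rX$, this is at most $C\beta^{d-1}X^{r+1}/A$.

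Suppose that $A>10rX$. The configurations where the two points at height $y$ lie in different blocks have volume $\O(\beta^{d-2}X^r)$.
If both lie in block $a$, this block cannot reach the boundary. We then choose the shapes of all the blocks, followed by the translations of the $d-1$ other blocks.
Every correctly ordered choice with gaps at least $CX$ is admissible, so the translations have volume $\beta^{d-1}B_a(x)+\O(\beta^{d-2}X)$.
After averaging over the displacements, the shape of block $a$ contributes $\phi_{\pi_a}'(z)$, and the shape of another block $a'$ contributes $\sfc_{\pi_{a'}}$.
The moments of $X$ that occur are at most $C\langle z\rangle^C$, so \eqref{eq:claim} follows.
The same count with no pinned block gives (d).

It remains to treat the second term of $G_\beta$.
Let $\xi\ge0$ have density $f(z-\xi)/S(z)$. Then $\P(\xi>s)\le(1+e^z)e^{-s}$, so each moment of $\xi$ is polynomially bounded in $z$.
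We must compare
\[
\E\big[\beta^{r-d}\partial_y\Phi_\beta(x+\xi/\beta,y)\,\one_{\xi\le\beta(1-x)}\,\big|\,\xi\le\beta(h-x)\big]\qquad\text{with}\qquad\E\,\Gamma(x,z-\xi).
\]
The conditioning only lowers the moments of $\xi$.
With or without it, the event $\xi>(A-1)/2$ has probability at most $C\langle z\rangle^C/A^2$.
By Cauchy--Schwarz, this event contributes at most $C\langle z\rangle^C/A$, and the same bound covers the effect of the conditioning.
On its complement, we apply \eqref{eq:claim} at $x+\xi/\beta$ and use that $B_a$ is Lipschitz. We obtain
\[
\Big|\beta^{r-d}G_\beta(x,y)-\sum_a\bar w_a(x)G_{\pi_a}(z)\Big|\le C\langle z\rangle^C/A,\qquad|G_{\pi_a}(z)|\le C\langle z\rangle^C .
\]
Integrating against $S(z)-\one_{\lambda\le z}$ completes the proof of (a) and (b).
\end{proof}

\subsection{Linearization in a window}

Let $L\le N\le\infty$, $t=e^{-\theta}$, $\beta:=L\theta$, $h:=N/L$ and $x_j:=(j-1)/L$.
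Let $\Lambda_1,\dots,\Lambda_L$ be i.i.d.\ logistic variables, and build $\tau_L$ from
\begin{equation}\label{eq:quantile}
R_j=\min\{k:P_{m_j,t}(k)\ge S(\Lambda_j)\}.
\end{equation}

\begin{proposition}\label{prop:window}
If $\beta\le L^{1/100}$, then
\[
\Occ(\pi,\tau_L)=\frac{L^r}{r!}\dens(\pi,\mu_\beta)+L^{r-1}\sum_{j=1}^L\psi_\beta(x_j,\Lambda_j)+\Os\big(L^{r-1/2-1/25}\big).
\]
\end{proposition}

We first prove a Bahadur-type representation \cite{Ba66} for the height function. Its evolution in $j$ is the Markov chain also used in \cite{BC24}.
We then show that the count is linear in the height function, up to a smaller error.

\begin{proof}
We may assume that $L$ is large. The case $N=\infty$, $t=1$, where $\tau_L$ is the relative order of the $\Lambda_j$, follows by letting $t\to1$.

\emph{Step 1: the height function.}
Write $P_j:=P_{m_j,t}$ and $\alpha_j:=\theta+1/m_j$. On $[0,m_j]$, we have $0\le P_j'\le\alpha_j$ and $|P_j''|\le\theta\alpha_j$. Moreover $\sum_j\alpha_j\le CL^{1/100}$.
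For $y\in\R$, set
\[
\bar U_j:=\int_j^NS(y-\theta u)\,du,\qquad U_0:=\lfloor\bar U_0+\tfrac12\rfloor,\qquad U_j:=T_j(U_{j-1}),\qquad\delta_j:=U_j-\bar U_j .
\]
Computing the integral shows that
\begin{equation}\label{eq:exact}
P_j(\bar U_{j-1})=S(y-\beta x_j).
\end{equation}
The map $y\mapsto\bar U_0(y)$ increases from $0$ to $N$, so we can define $y_j$ by $\bar U_0(y_j)=\Sigma(j)-\frac12$.
The $y_j$ have the same relative order as $\tau_L$, and $y_j\le y$ if and only if $R_j\le U_{j-1}$.
Let
\[
\hat\mu:=\frac1L\sum_j\delta_{(j/L,\,y_j)},\qquad\nu:=\hat\mu-\mu_\beta,\qquad H(x,y):=\nu\big([0,x]\times(-\infty,y]\big).
\]
Then $L\,H(j/L,y)=\delta_0-\delta_j$. Consider the martingale differences
\[
\xi_j:=\one_{R_j\le U_{j-1}}-P_j(U_{j-1}),\qquad\bar\xi_j=\bar\xi_j(y):=\one_{\beta x_j+\Lambda_j\le y}-S(y-\beta x_j).
\]
By \eqref{eq:exact},
\begin{equation}\label{eq:rec}
\delta_j=\delta_{j-1}-\big(P_j(U_{j-1})-P_j(\bar U_{j-1})\big)-\xi_j+\O(\theta).
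\end{equation}
For $j<L$, this reads $\delta_j=a_j\delta_{j-1}-\xi_j+\O(\theta)$ with $a_j\in[0,1]$.
Abel summation gives $\max_j|\delta_j|\le2\max_j|\sum_{i\le j}\xi_i|+\O(1+\beta)$, which is $\Os(\sqrt L)$.

Let $\gamma_j:=W(j/L,y)/W(x_j,y)\in[0,1]$. Since $\partial_y\bar U_j=L\,W(j/L,y)$, differentiating \eqref{eq:exact} gives $1-\gamma_j=P_j'(\bar U_{j-1})(1+\O(\theta))$.
A Taylor expansion of \eqref{eq:rec} then yields
\[
\delta_j=\gamma_j(\delta_{j-1}-\bar\xi_j)-(\xi_j-\bar\xi_j)+\O\big(\alpha_j+\theta\alpha_j\delta_{j-1}^2\big).
\]
The last terms add up to $\Os(L^{1/50})$.
By \eqref{eq:quantile} and \eqref{eq:exact}, the conditional variance of $\xi_j-\bar\xi_j$ is at most $\alpha_j|\delta_{j-1}|$. By \eqref{eq:ros}, any sum of these terms with deterministic weights in $[0,1]$ is $\Os(L^{1/4+1/200})$.
Solving the recursion, we obtain for $x\in\frac1L\Z\cap[0,1]$
\begin{equation}\label{eq:bahadur}
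H(x,y)=\bar H(x,y)+\Os(L^{-2/3}),\qquad\bar H:=\frac1L\sum_iH_i,\qquad H_i(x,y):=\one_{x>x_i}\frac{W(x,y)}{W(x_i,y)}\,\bar\xi_i(y).
\end{equation}
At $y=\pm\infty$ we set $H_i=0$, and \eqref{eq:bahadur} still holds.

\emph{Step 2: thin rectangles.}
The $H_i$ are independent, centered and bounded by $1$, so $\bar H=\Os(L^{-1/2})$.
Let $1/L\le\eta\le2L^{-1/5}$. We claim that
\begin{equation}\label{eq:modulus}
\bar H(x,y)-\bar H(x',y')=\Os(L^{-1/2}\eta^{1/4})\qquad\text{if }|x-x'|\le\eta\text{ and }|y-y'|\le\eta .
\end{equation}
By \eqref{eq:ros}, it suffices to bound the sum of the variances of the increments of the $H_i$ by $CL\sqrt\eta$.
For a change of $y$, use $|\partial_y\log W|\le1$ and $\Var(\bar\xi_i(y)-\bar\xi_i(y'))\le\eta$.
For a change from $x$ to $x'>x$, there are $\O(L\sqrt\eta)$ indices with $x_i\in[x-\sqrt\eta,x']$.
For smaller $x_i$, the coefficient of $\bar\xi_i$ changes by at most
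\[
\int_x^{x'}f(y-\beta u)\,du\Big/\int_{x-\sqrt\eta}^xf(y-\beta u)\,du\le\sqrt\eta\,e^{2\beta\sqrt\eta}\le C\sqrt\eta .
\]
This proves \eqref{eq:modulus}. Taking $\eta=1/L$ extends \eqref{eq:bahadur} to all $x\in[0,1]$.

Cut $[0,1]$ and $[-\log L,\beta+\log L]$ into intervals of length at most $L^{-1/5}$, and add the two half-lines that complete $\R$.
This defines vertical and horizontal strips, and $\O(L^{2/5+1/100})$ cells.
Let $\Omega$ be the supremum of $|\nu(A)|$ over all rectangles $A$. Let $\Omega'$ be the supremum over the rectangles contained in one strip.

The two unbounded horizontal strips have $\mu_\beta$-mass at most $1/L$. On their boundaries $\Var\bar\xi_i\le1/L$, so by \eqref{eq:bahadur} their $\hat\mu$-mass is $\Os(L^{-2/3})$.
Elsewhere, we sandwich $A$ between two rectangles of a grid of mesh $1/L$. This costs $\O(1/L)$ and leaves polynomially many rectangles.
Since our bounds hold in every $L^p$, the maximum over these rectangles costs at most a factor $L^{1/100}$. Therefore
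\[
\Omega=\Os(L^{-1/2+1/100}),\qquad\Omega'=\Os(L^{-1/2-1/25}).
\]

\emph{Step 3: the quadratic terms.}
Let $K(p_1,\dots,p_r)$ be the indicator that the points $p_a$ have strictly increasing positions and form $\pi$. Then $\Occ(\pi,\tau_L)=L^r\int K\,d\hat\mu^{\otimes r}$.
Telescoping twice gives
\[
\int K\,d\hat\mu^{\otimes r}=\frac{\dens(\pi,\mu_\beta)}{r!}+\int\Phi_\beta\,d\nu+\text{remainder}.
\]
The remainder has $\binom r2$ terms. In each, two points $p,p'$ are integrated against $\nu$, and the others against $\hat\mu$ or $\mu_\beta$.
Once the others are fixed, $K=\one_A(p)\one_{A'}(p')\one_{Q(p')}(p)$, where $A,A'$ are rectangles and $Q(p')$ is a quadrant with corner $p'$.
The function $p'\mapsto\nu(A\cap Q(p'))$ is bounded by $\Omega$, and varies by at most $2\Omega'$ on each cell.
We replace it by a constant on each cell, and recall that $\nu$ has total variation at most $2$. The double integral is thus at most
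\[
CL^{2/5+1/100}\,\Omega^2+4\Omega'=\Os(L^{-1/2-1/25}).
\]

\emph{Step 4: the linear term.}
Given $r-1$ independent $\mu_\beta$-points in the other slots, the points that make $K=1$ in slot $a$ form a rectangle $A_a$. Then $\Phi_\beta=\sum_a\E\one_{A_a}$.
We express $\nu(A_a)$ through four values of $H$, and replace $H$ by $\bar H$. By Minkowski's inequality, this changes $\int\Phi_\beta\,d\nu$ by $\Os(L^{-2/3})$.
By Fubini's theorem, the contribution of $H_i$ is
\[
-\int_\R dy\int_0^1\partial_y\Phi_\beta(x,y)\,H_i(dx,y).
\]
Here $H_i(dx,y)/\bar\xi_i(y)$ is a unit mass at $x_i$, minus the density $f(y-\beta x)/W(x_i,y)$ on $(x_i,1]$.
The contribution is therefore $-\int\bar\xi_i(y)G_\beta(x_i,y)\,dy=\psi_\beta(x_i,\Lambda_i)$.
\end{proof}

\section{The transition regime: gluing windows}\label{sec:transition}

We return to a process of type (R) or (D). Let $V_j$ be uniform on $(0,1)$, independent of each other and of the process. For $t>0$, set
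\[
v_j(t):=P_{m_j,t}(R_j(t)-1)+V_j\,g_{m_j,t}(R_j(t)),\qquad\Lambda_j(t):=S^{-1}(v_j(t)).
\]
In case (D), let $v_j(1):=\lim_{t\to1}v_j(t)=1-e^{-Y_j}$.
At each time, the $\Lambda_j(t)$ are i.i.d.\ logistic and satisfy \eqref{eq:quantile}.
With $\theta:=-\log t$, $\beta=\beta_t:=n\theta$, $h:=N/n$ and $x_j:=(j-1)/n$, define
\[
\cL_n^\pi(t):=\frac1{\sqrt n}\sum_{j=1}^n\Psi^\pi_{\beta}\big(x_j,\Lambda_j(t)\big).
\]
This is $\Os(1)$ by Lemma~\ref{lem:kernel}(a). By Lemma~\ref{lem:kernel}(b) and \eqref{eq:ES},
\begin{equation}\label{eq:infty}
\frac1{\sqrt n}\sum_j(\Psi_\beta-\Psi_\infty)(x_j,\Lambda_j(t))=\Os\big((1+\beta)^{-1/2}+n^{-1/2}\big).
\end{equation}

\begin{proposition}\label{prop:lin}
Uniformly in $n$ and $t\in[\frac12,1]$, we have $Z_n(t)=\cL_n(t)+\Os(b^{-c})$. If moreover $\beta\ge1$, then
\begin{equation}\label{eq:mean}
\E\Occ(\pi,\tau_{n,t})=n^d\theta^{d-r}\big(\sfc_\pi/d!+\O(\beta^{-1}+b^{-c})\big).
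\end{equation}
\end{proposition}

\begin{proof}
Let $\epsilon:=1/(100r)$, and note that $n/b=(1+\beta)(1+\O(1/b))$.
If $\beta\le n^\epsilon$, both claims follow from Proposition~\ref{prop:window} with $L=n$ and Lemma~\ref{lem:kernel}(d). Indeed the normalized error is $\Os((1+\beta)^rn^{-1/25})$.

Suppose that $\beta>n^\epsilon$. Then $b\le Cn^{1-\epsilon}$, $n\ge cb^{1+\epsilon}$ and $b\theta=1+\O(b^{-\epsilon})$.
By Proposition~\ref{prop:red} and \eqref{eq:infty}, we may replace $Z_n$ by $\widetilde Z_n$ and $\Psi_\beta$ by $\Psi_\infty$.
Lemma~\ref{lem:sums} and Proposition~\ref{prop:red}(a) settle the case of bounded $b$, so let $b$ be large.
It suffices to prove, for each block $\rho$ of size $k\ge2$ and each $B=B_a$, that
\begin{gather}
\theta^{k-1}e_{\rho,t}=\sfc_\rho+\O(b^{-c}),\label{eq:ec}\\
\frac{\theta^{k-1}}{\sqrt n}\sum_IB\Big(\frac{\min I}n\Big)\chi_\rho(I)^\circ=\frac1{\sqrt n}\sum_jB(x_j)\psi_\rho(\Lambda_j(t))+\Os(b^{-c}).\label{eq:glue}
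\end{gather}
Let $L:=\lceil b^{1+\epsilon/2}\rceil$ and $M:=L\theta$, which has order $b^{\epsilon/2}$.
Propositions~\ref{prop:red}(a) and~\ref{prop:window} give two expressions for the mean count in a window of length $L$:
\[
L\,e_{\rho,t}+\O(b^k)=\frac{L^k}{k!}\dens(\rho,\mu_M)+\O(L^{k-1/2}).
\]
Multiplying by $\theta^{k-1}/L$ and using Lemma~\ref{lem:kernel}(d), we get \eqref{eq:ec}.

Now tile $[n]$ by windows $J$ with lengths in $[L,2L]$. We replace the sum on the left of \eqref{eq:glue} by
\[
\sum_JB(\min J/n)\Occ\big(\rho,\pat(J,\tau_{n,t})\big)^\circ .
\]
The difference has the form $\sum_Iw(I)\chi_\rho(I)^\circ$ with $w$ bounded, and $w(I)=\O(L/n)$ when $I$ lies in a single window.
Let $D:=b^{1+\epsilon/(8r)}$. By Lemma~\ref{lem:sums}, the sets of diameter at least $D$ contribute less than any power of $b$ after normalization.
For the other sets we use \eqref{eq:diff} and \eqref{eq:ES}. Only $\O(nD/L)$ indices $j$ are within $D$ of the end of a window, so the normalized contribution is
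\[
\Os\Big((D/b)^{k-1}\big(L/n+\sqrt{D/L}\big)\Big)=\Os(b^{-c}).
\]

We apply Proposition~\ref{prop:window} in each window, with its own value of $h$.
The centered remainders are independent. Their normalized sum is therefore $\Os(M^{k-1}L^{-1/25})=\Os(b^{-c})$.
In the linear terms, Lemma~\ref{lem:kernel}(b) lets us replace the rescaled kernel by $\psi_\rho$ at a cost $\Os(M^{-1/2})$, as in \eqref{eq:infty}.
Replacing $B(\min J/n)$ by $B(x_j)$ costs $\Os(L/n)$. This proves \eqref{eq:glue}.
\end{proof}

Together with Proposition~\ref{prop:red} and Lemma~\ref{lem:sums} for $t\le\frac12$, this shows that
\begin{equation}\label{eq:bounded}
Z_n(t)=\Os(1)\qquad\text{uniformly in }n\text{ and }t\in[0,1].
\end{equation}

\section{Patterns in Mallows processes}

\subsection{Time increments}

For $\frac12\le s\le t\le1$, let $\mathsf v(s,t):=\frac1n\sum_j\E|v_j(t)-v_j(s)|$.

\begin{lemma}\label{lem:freeze}
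In case (R), we have $\mathsf v(s,t)\le C\big(b_n(t)(t-s)+b_n(s)^{-1/2}\big)$.
In cases (B) and (D), we have $\mathsf v(s,t)\le Cb_n(s)^{-1/2}$.
In all cases, for $\beta\in[0,\infty]$,
\begin{equation}\label{eq:vpsi}
\frac1n\sum_j\big\|\Psi_\beta(x_j,\Lambda_j(t))-\Psi_\beta(x_j,\Lambda_j(s))\big\|_2^2\le C\,\mathsf v(s,t)^{1/4}.
\end{equation}
\end{lemma}

\begin{proof}
Fix $j$, and drop $j$ and $m=m_j$ from the notation. Let $\sigma_t:=\min(m,1/(1-t))$.
We have $g_t\le1-t+1/m\le2/\sigma_t$, and $\sum_k|\partial_tg_t(k)|=\E|R(t)^\circ|/t\le2\sigma_t$.
By the first bound, replacing $v(t)$ and $v(s)$ by $P_t(R(t))$ and $P_s(R(s))$ costs $\O(b_n(s)^{-1/2})$ on average over $j$.

In case (R), write
\[
|P_t(R(t))-P_s(R(s))|\le\big(P_s(R(t))-P_s(R(s))\big)+|P_t-P_s|(R(t)).
\]
Both terms have mean at most $\sum_k|g_t(k)-g_s(k)|\le Cb_n(t)(t-s)$.

In cases (B) and (D), the process $P_t(R(t))$ jumps by $t\,g_t(k)$ when $R$ leaves $k$.
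By \eqref{eq:rate}, its drift is $(1-t)\partial_tP_t(k)$, and its predictable quadratic variation grows at rate $t^2g_t(k)|\partial_tP_t(k)|$.
Both are bounded by an absolute constant. So its increment has $L^2$ norm at most $C\sqrt{t-s}\le Cb_n(s)^{-1/2}$.

For \eqref{eq:vpsi}, let $\epsilon:=\E|v(t)-v(s)|$.
Outside an event of probability $4\sqrt\epsilon$, both quantiles lie in $[\sqrt\epsilon,1-\sqrt\epsilon]$, where $S^{-1}$ is $2\epsilon^{-1/2}$-Lipschitz.
Hence $\E\min(1,|\Lambda(t)-\Lambda(s)|)\le6\sqrt\epsilon$.
By Lemma~\ref{lem:kernel}(a) and Cauchy--Schwarz, the $j$-th term is at most $C\epsilon^{1/4}$. We conclude by concavity.
\end{proof}

\begin{proposition}\label{prop:incr}
Let $0\le s\le t\le1$. Then $Z_n(t)-Z_n(s)=\Os(\delta^c)$ in each of the following situations:
\begin{enumerate}[label=(\alph*)]
\item in cases (R) and (D), with $\delta:=\max\big(1/n,\ b_n(t)/b_n(s)-1\big)$;
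\item in cases (B) and (D), with $\delta:=\max\big(1/n,\ \kappa_n(t)-\kappa_n(s)\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}
By \eqref{eq:bounded}, we may assume that $\delta$ is small.
Since $b_n(t)/b_n(s)-1=b_n(t)(t-s)(1-1/n)$, we have $t-s\le2\delta$ in both situations. Let $\eta\le\frac12$ be a small positive constant.

Suppose that $b_n(t)\le\delta^{-\eta}$. By Proposition~\ref{prop:red}, we may replace $Z_n$ by $\widetilde Z_n$.
By Lemma~\ref{lem:sums}, the weights in $\widetilde Z_n$ change by at most $Cb_n(t)^C\delta^{1/2}$, and the increment of $\widetilde Z_n$ is $\Os(b_n(t)^C\delta^{1/4})$.
This suffices if $\eta$ is small enough.

Otherwise $1/b_n(s)\le\delta^\eta+2\delta\le3\delta^\eta$. In particular $s\ge\frac12$, and by Proposition~\ref{prop:lin} we may replace $Z_n$ by $\cL_n$.
Lemma~\ref{lem:freeze} gives $\mathsf v(s,t)\le C\delta^{\eta/2}$. By \eqref{eq:vpsi} and \eqref{eq:ros}, changing $\Lambda_j(s)$ into $\Lambda_j(t)$ costs $\Os(\delta^c)$.

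It remains to change $\beta_s$ into $\beta_t\le\beta_s$. In both situations $(b_n(t)-b_n(s))/n\le2\delta$, so
\[
\frac1{1+\beta_t}-\frac1{1+\beta_s}\le C\delta^\eta .
\]
Let $A:=\delta^{-\eta/(r+3)}$. If $1+\beta_t\ge A$, we apply \eqref{eq:infty} to both kernels, at a cost $\Os(A^{-1/2}+n^{-1/2})$.
If not, then $1+\beta_s\le2A$ and $\beta_s-\beta_t\le CA^2\delta^\eta$. By Lemma~\ref{lem:kernel}(c), the cost is $\Os(A^{r+2}\delta^\eta)=\Os(1/A)$.
\end{proof}

\subsection{Uniform Gaussian approximation}

We use Yurinskii's coupling \cite{Y77}, in the form of \cite[Chapter~10, Theorem~10]{P02}.
Let $\zeta_l$ be finitely many independent centered vectors in $\R^m$, let $\delta>0$, and set $\varepsilon:=m\delta^{-3}\sum_l\E|\zeta_l|^3$.
Then there is a centered Gaussian vector $\cG$, with the covariance of $\sum_l\zeta_l$, such that
\begin{equation}\label{eq:yur}
\P\Big(\Big|\sum_l\zeta_l-\cG\Big|>3\delta\Big)\le C_0\,\varepsilon\Big(1+\frac{|\log\varepsilon|}m\Big),
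\end{equation}
where $C_0$ is an absolute constant.

\begin{proof}[Proof of Theorem~\ref{th:strong}]
Let $K:=\lceil n^{1/100}\rceil$, and define $0=t_0<\dots<t_K=1$ by $b_n(t_i)=n^{i/K}$. These times are at least $n^{-2}$ apart.
By Proposition~\ref{prop:incr}(a),
\begin{equation}\label{eq:coarse}
Z_n(t)-Z_n(t_i)=\Os(n^{-c})\qquad\text{for }t\in[t_i,t_{i+1}].
\end{equation}

\emph{Step 1: oscillations.}
We show that, with probability $1-\O(1/n)$, the left side of \eqref{eq:coarse} is $\O(n^{-c})$ for all $i$ and $t$ simultaneously.
Refine the grid to a mesh $n^{-A}$, where $A:=50+2r$ for the largest size $r$ in $\Pi$. In case (D), leave $[1-n^{-10},1]$ as a single cell.
The bound \eqref{eq:coarse} holds in every $L^p$, so a union bound handles all the points of the fine grid.
Likewise, by Lemma~\ref{lem:local}(c), we may assume that at these points no inversion is longer than $b\log^2n$.

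By \eqref{eq:move}, a given $R_j$ moves in a given short cell with probability $\O(n^{20-A})$.
So with probability $1-\O(n^{42-A})$, at most one of them moves in each short cell.
By Lemma~\ref{lem:local}(a), every inversion present during such a cell is then present at one of its endpoints.
The proof of \eqref{eq:onestep} applies, or \eqref{eq:diff} with $D=n$ if $b\log^2n>n/2$. Hence the count varies in the cell by at most $Cn^{d-1}(b\log^2n)^{r-d}$, which is $\O(n^{-1/2}\log^{2r}n)$ after normalization.

Consider the last cell in case (D). By Doob's inequality, with probability $1-\O(1/n)$ we have $|(1-t)R_j(t)-Y_j|\le n^{-4}$ for all $j$ and all $t\in[1-n^{-10},1)$.
With the same probability, the $Y_j$ are more than $3n^{-4}$ apart. The $R_j(t)$ are then more than $n$ apart, so $\tau_{n,t}$ is constant on this cell.

Finally, $\log b_n$ is $n$-Lipschitz, and $\E\Occ(\pi,\tau_{n,t})$ is $Cn^{r+3}$-Lipschitz by \eqref{eq:move} applied in case (B).
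The centering and the normalization thus change $Z_n$ by $\O(1/n)$ in every cell. For the last cell, we use that the normalization has order $n^{r-1/2}$.

\emph{Step 2: independent sums.}
Tile $[n]$ by $\O(n^{1/4})$ intervals $J_l$ with lengths of order $n^{3/4}$. Let $\eta>0$ be a small constant.
If $b_n(t_i)>n^\eta$, we replace $Z_n(t_i)$ by $\cL_n(t_i)$.
Otherwise we replace it by $\widetilde Z_n(t_i)$, and delete the sets $I$ that meet two of the intervals.
By Lemma~\ref{lem:local}(c) and Minkowski's inequality, this deletion costs $\Os(n^{-1/4}b^C)$.

In this way, the vector $(Z_n(t_i))_{i\le K}$ equals $\sum_l\zeta_l$ up to an error $\Os(n^{-c})$ in each coordinate.
The vector $\zeta_l$ is centered and depends only on $(R_j(\cdot),V_j)_{j\in J_l}$, so the $\zeta_l$ are independent.
By Lemmas~\ref{lem:sums} and~\ref{lem:kernel}(a), their coordinates are $\Os(n^{C\eta-1/8})$. For small $\eta$, this gives $\sum_l\E|\zeta_l|^3\le CK^{3/2}n^{-1/16}$.

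Apply \eqref{eq:yur} in dimension $\O(K)$ with $\delta=n^{-1/100}$. Then $\varepsilon\le Cn^{1/40+3/100-1/16}=Cn^{-3/400}$.
Let $\cG_n$ be the linear interpolation of the resulting Gaussian vector between the times $t_i$.
With Step~1 and a union bound over $i$, this proves the uniform approximation.
The covariance estimate follows from \eqref{eq:bounded}, \eqref{eq:coarse} and the $L^2$ bound on the error in Step~2.
\end{proof}

\subsection{The limit Gaussian process}

Let $(R_j(\cdot),V_j)_{j\in\Z}$ be i.i.d.\ as in case (D). By Lemma~\ref{lem:local}(a), they define $\chi_{\rho,t}(I)$ for all finite $I\subset\Z$. Set
\[
\zeta_u^\pi(x,j):=\begin{cases}
\displaystyle(1-u)^{r-d}\sum_aw_{a,u}(x)\sum_{\min I=j}\chi_{\pi_a,u}(I)&\text{if }u\in[0,1),\\[3mm]
\Psi_\beta^\pi(x,\Lambda_j(1))&\text{if }u=1+\frac1{1+\beta},\ \beta\in[0,\infty].
\end{cases}
\]
Here $h=1$ in case (B) and $h=\infty$ in case (D). The covariance of the limit is
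\begin{equation}\label{eq:cov}
\Cov\big(\cZ^\pi(u),\cZ^{\pi'}(u')\big)=\int_0^1\sum_{j\in\Z}\Cov\big(\zeta_u^\pi(x,0),\zeta_{u'}^{\pi'}(x,j)\big)\,dx .
\end{equation}
The series converges geometrically by Lemma~\ref{lem:local}(a) and~(c). The formula does not depend on $h$ when $u,u'\le1$.

\begin{proof}[Proof of Theorem~\ref{th:fclt}]
By Theorem~\ref{th:strong}, it suffices to prove that $\cG_n\circ\kappa_n^{-1}$ converges in $C([0,2],\R^\Pi)$.

\emph{Tightness.}
Let $\delta:=\kappa_n(t)-\kappa_n(s)\ge t-s\ge0$.
Proposition~\ref{prop:incr}(b) and the covariance estimate give $\|\cG_n(t)-\cG_n(s)\|_2\le C(\delta^c+n^{-c})$.
By interpolation, this norm is also at most $Cn^2\delta$.
Using the first bound for $\delta\ge n^{-4}$ and the second otherwise, we get $C\delta^{c/4}$.
Since the increments are Gaussian, Kolmogorov's criterion gives tightness, and H\"older continuity of every limit.

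\emph{Covariances.}
We show that the covariances of $Z_n\circ\kappa_n^{-1}$ converge to \eqref{eq:cov}.
By Proposition~\ref{prop:incr}(b), we may replace $\kappa_n^{-1}(u)$ by the time $u$ if $u<1$, by $1-n^{-1/2}$ if $u=1$, and by $e^{-\beta/n}$ if $u=1+\frac1{1+\beta}>1$.
For $u<1$, we then replace $Z_n$ by $\widetilde Z_n$.
For $u\ge1$, we replace it by $n^{-1/2}\sum_j\Psi_\beta(x_j,\Lambda_j(T))$, where $T<1$ is fixed and close to $1$.
By Proposition~\ref{prop:lin}, \eqref{eq:infty} and Lemma~\ref{lem:freeze}, the $L^2$ error is $\O((1-T)^c)+o(1)$.

What remains are weighted sums of local functions of $(R_j|_{[0,T]},V_j)_j$, with weights continuous in $j/n$.
Two terms are independent unless they involve overlapping intervals of indices. Their covariance decays exponentially in the lengths of these intervals.
In case (D), the coordinates are i.i.d.
In case (B), the rates \eqref{eq:rate} converge to $k/(1-t)$ as $m\to\infty$, for each $k$ and uniformly on $[0,T]$. So the law of $R_j|_{[0,T]}$ converges in total variation to that of case (D) as $n-j\to\infty$, a fact also used in \cite{AK24}.

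In both cases, dominated convergence of Riemann sums gives \eqref{eq:cov} with $\Lambda_j(T)$ in place of $\Lambda_j(1)$. We then let $T\to1$.
This proves the convergence in distribution, and the moments converge by \eqref{eq:bounded}.

\emph{Non-degeneracy.}
For $u\in(0,1)$, this is \cite[Proposition~2.5]{D24}.

Let $u>1$. The antisymmetry in \eqref{eq:dPhi} gives $\int_0^1f(y-\beta x)\partial_y\Phi_\beta(x,y)\,dx=0$. Hence $G_\beta(0,\cdot)=\partial_y\Phi_\beta(0,\cdot)$.
The function $\Phi_\beta(0,\cdot)$ is positive. It tends to $0$ at $+\infty$ if $\pi(1)=1$, and at $-\infty$ otherwise.
So the continuous function $G_\beta$ is not identically zero, and the variance is positive.

Let $u=1$ and $r>d$, and suppose that the variance vanishes.
Then $\Var Z_n^\pi(e^{-\theta})\to0$ uniformly for $\theta\in[n^{-1/2},2n^{-1/2}]$.
We have $\frac d{d\theta}\E\Occ(\pi)=-\Cov(\Occ(\pi),\inv)$ and $\Var(\inv)\le Cnb^2$.
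The mean count therefore varies by $o(n^db^{r-d})$ over this interval. This contradicts \eqref{eq:mean}, because $\sfc_\pi>0$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:regimes}]
Since $\cZ$ is continuous, Theorem~\ref{th:fclt} is preserved by time changes and factors that converge locally uniformly.
It only remains to identify the means.
They are given by Proposition~\ref{prop:red}(a) in (i), by \eqref{eq:mean} in (ii), and by Proposition~\ref{prop:window} in (iii).
In (i) and (iii), the errors are uniform on compact sets and negligible with respect to the normalization.
\end{proof}

\section*{Appendix: the first-order constants}

\begin{proof}[Proof of Proposition~\ref{prop:constants}]
We start from \eqref{eq:e}, and count as for parabolic double cosets \cite{DS22}.
Consider a permutation with a marked occurrence of $\rho$ that uses its first and last positions.
Let $M_{ij}$ count the unmarked points that lie between the $i$-th and $(i+1)$-th marked positions, and above exactly $j$ marked values.
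The permutation has size $k+|M|$.
The exponent $\iota(M)$ counts the inversions that involve a marked point, or two unmarked points with different $i$ and different $j$.

Given $M$, the permutation is determined by three independent choices:
\begin{itemize}
\item for each $i$, the labels $j$ of its points, read from left to right;
\item for each $j$, the labels $i$ of its points, read from bottom to top;
\item for each $(i,j)$, the pattern formed by the corresponding points.
\end{itemize}
The remaining inversions are exactly the inversions of these words and patterns.
By MacMahon's formula, their generating functions are $[M_{i\cdot}]!/\prod_j[M_{ij}]!$, $[M_{\cdot j}]!/\prod_i[M_{ij}]!$ and $[M_{ij}]!$.
Multiplying them, and dividing by the normalizing constant $[k+|M|]!$, gives the series.
The limit as $q\to1$ is \eqref{eq:ec}, applied with $n$ large enough in terms of $q$.

For size three, take $N=\infty$.
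An occurrence of $312$ or $321$ starting at position $1$ is a choice of two of the $R_1-1$ values below $\Sigma(1)$. Hence
\[
e_{312,q}+e_{321,q}=\E\binom{R_1-1}2=\frac{q^2}{(1-q)^2}.
\]
The Mallows distribution is invariant under inversion, so $e_{231,q}=e_{312,q}$ by Proposition~\ref{prop:red}(a).

Now follow the number of unused values below $\Sigma(1)$.
It visits $u\ge1$ with probability $q^u$, and then stays there for $1/(1-q^u)$ steps on average.
A step $j$ with $R_j\le u$ makes $j$ the middle point of $R_j-1$ occurrences of $321$ that start at $1$. Therefore
\[
e_{321,q}=\sum_{u\ge1}\frac{q^u}{1-q^u}\sum_{\ell=0}^{u-1}\ell(1-q)q^\ell
=\sum_{u\ge1}\frac{q^u}{1-q^u}\Big(\frac{q(1-q^u)}{1-q}-uq^u\Big)
=\frac{q^2}{(1-q)^2}-\sum_{u\ge1}\frac{uq^{2u}}{1-q^u}.
\]
Finally, a Riemann sum gives $\sfc_{231}=\int_0^\infty\frac{xe^{-2x}}{1-e^{-x}}\,dx=\zeta(2)-1$.
\end{proof}

\end{document}
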